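\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\introname}{}
\newtheorem*{introthm}{\introname}
\newenvironment{announce}[1]{\renewcommand{\introname}{Theorem~\ref{#1}}\begin{introthm}}{\end{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\rca}{\mathbf{RCA}_0}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\atr}{\mathbf{ATR}_0}
\newcommand{\isigma}{\mathbf{I\Sigma}^0_2}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\GS}{\mathsf{GS}}
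\newcommand{\WO}{\mathsf{WO}}
\newcommand{\WOP}{\mathsf{WOP}}
\newcommand{\DNR}{\mathsf{DNR}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\REC}{\mathrm{REC}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\res}{\!\restriction\!}

\title{Goodstein and Cauchy meet in the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which set existence principles are extended Goodstein theorems in the sense of Aguilera, Freund, Rathjen and Weiermann. Answering their question, we show that every well ordering principle for a dilator is one, given $\Sigma^0_2$-induction. Among the principles of this kind that demand a non-computable set, there is a weakest one. It lies strictly below arithmetical comprehension and is equivalent to the statement that every Cauchy sequence has a subsequence of finite length. We obtain a complete classification of well ordering principles under the assumption that the $\Delta^0_2$-definable sets satisfy arithmetical transfinite recursion.
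\end{abstract}

\maketitle

\section{Introduction}

Many axioms of reverse mathematics~\cite{simpson} can be rephrased as well ordering principles, which say that some transformation of linear orders preserves well foundedness. Over the base theory~$\rca$, the principle for $X\mapsto 2^X$ amounts to arithmetical comprehension~\cite{girard87,hirst}, which we abbreviate by~$\ACA$. The principle for the Veblen hierarchy amounts to arithmetical transfinite recursion (a theorem of H.~Friedman, see~\cite{marcone-montalban}), and the list continues upwards~\cite{rathjen}. J.~Aguilera, A.~Freund, M.~Rathjen and A.~Weiermann~\cite{AFRW} have turned these two principles into variants of Goodstein's theorem~\cite{goodstein}. They ask whether the same can be done for the other well ordering principles in the literature. Behind this question lies a more general one, which is the subject of the present paper: which set existence principles can be Goodstein theorems at all?

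We recall the setting of~\cite{AFRW}. Identify $b\in\N$ with the order $\{0,\dots,b-1\}$. A \emph{predilator}~\cite{girard81} is a pullback preserving functor~$D$ from these finite orders to linear orders, with embeddings as morphisms. It extends by direct limits to a functor on all linear orders, for which we keep the letter~$D$. We write $\WOP(D)$ for the statement that $D(X)$ is well founded for every well order~$X$. A \emph{Goodstein dilator} is a predilator such that each $D(b)$ is a non-empty initial segment of~$\N$ and each map $D(c):D(b)\to D(b')$ fixes zero. One thinks of $D(b)$ as the numbers that can be written with coefficients below~$b$, and of $D(c)$ as a change of coefficients.

A \emph{Goodstein system} is a sequence of embeddings $c_i:b(i)\to b(i+1)$ with $b(0)>0$ whose direct limit is well founded (see~\cite[Definition~1.1]{AFRW} for a combinatorial formulation). Given $m_0\in D(b(0))$, one puts
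\begin{equation*}
m_{i+1}=D(c_i)(m_i)-1\qquad\text{as long as $m_i\neq 0$}.
\end{equation*}
The \emph{extended Goodstein theorem} $\GS(D)$ says that zero is reached for every Goodstein system and every~$m_0$. By~\cite[Theorem~2.8]{AFRW}, the theory $\rca$ proves
\begin{equation}\label{eq:AFRW}\tag{$\star$}
\GS(D)\quad\Leftrightarrow\quad\WOP(D)\qquad\text{for every Goodstein dilator $D$}.
\end{equation}
Our first result answers the question from~\cite{AFRW}. As in that paper, $\isigma$ stands for $\Sigma^0_2$-induction. We call a predilator or an order \emph{effective} if it has a parameter-free definition that is $\Delta^0_1$ and defines an object of the stated kind, provably in~$\rca$. The theorems in this introduction carry the numbers under which they are proved.

\begin{announce}{thm:universal}
For each predilator~$D$ one can construct a Goodstein dilator~$D^\circ$ with $D^\circ(b)=\{0,\dots,2^b-1\}$ such that $\GS(D^\circ)$ is equivalent to $\WOP(D)$, provably in $\rca+\isigma$. Every $\Pi^1_2$-sentence that implies $\ACA$ over~$\rca$ is equivalent over $\rca$ to the extended Goodstein theorem for an effective Goodstein dilator with these values.
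\end{announce}

So the size of the numbers puts no bound on logical strength, and above arithmetical comprehension everything of the right logical form occurs. The proof is a short coding argument, combined with J.-Y.~Girard's theorem that well ordering principles are $\Pi^1_2$-complete over~$\aca$. The main part of the paper concerns principles that do not imply~$\ACA$, where we find a rigid structure.

We begin with an example. Enumerate the dyadic rationals between zero and one as $q_0,q_1,\ldots=\frac12,\frac14,\frac34,\frac18,\frac38,\ldots$. Write each subset of~$b$ as the unique sequence $\langle x_0,\dots,x_{k-1}\rangle$ such that $x_i<x_j$ is equivalent to $q_i<q_j$. In lexicographic order, these sequences denote the numbers below~$2^b$. For $b=3$ the numbers $0,\dots,7$ are written as
\begin{equation*}
\langle\rangle,\quad\langle0\rangle,\quad\langle1\rangle,\quad\langle1,0\rangle,\quad\langle1,0,2\rangle,\quad\langle2\rangle,\quad\langle2,0\rangle,\quad\langle2,1\rangle.
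\end{equation*}
Changing coefficients entry by entry, we get a Goodstein dilator~$B_\Q$. For instance, the map $c:3\to4$ with $c(n)=n+1$ sends $4=\langle1,0,2\rangle$ to $\langle2,1,3\rangle=10$, so that the next member of the Goodstein sequence is~$9$. If we had listed each set in decreasing order, we would have obtained the usual binary notation, whose Goodstein theorem is equivalent to~$\ACA$. For $B_\Q$ we meet a familiar lemma from analysis.

\begin{definition}
The \emph{finite length principle} $\FL$ asserts that every Cauchy sequence $(x_s)$ in a complete separable metric space $(M,\rho)$ has a subsequence $(x_{c_k})$ for which the sums $\sum_{k<K}\rho(x_{c_k},x_{c_{k+1}})$ are bounded.
\end{definition}

No rate of convergence is given with the sequence, and none is demanded for the series. If we asked for $\rho(x_{c_k},x_{c_{k+1}})\leq2^{-k}$, we would get~$\ACA$ by~\cite[Theorem~III.2.2]{simpson}. Theorem~\ref{thm:FL} below includes the following equivalence.

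\begin{announce}{thm:FL}
Over $\rca+\isigma$, the extended Goodstein theorem for~$B_\Q$ is equivalent to~$\FL$.
\end{announce}

An $\omega$-model will always be an $\omega$-model of~$\rca$, and $\REC$ is the one that consists of the computable sets. The example turns out to be canonical:

\begin{announce}{thm:least}
The principle $\FL$ fails in~$\REC$. If $D$ is any computable predilator such that $\WOP(D)$ fails in~$\REC$, then every $\omega$-model of $\WOP(D)$ satisfies~$\FL$.
\end{announce}

We will also see that $\FL$ has $\omega$-models in which $\ACA$ fails. We know of no earlier well ordering principle that was shown to lie strictly between $\rca$ and $\aca$ on $\omega$-models.

To state the classification, we write $\Theta'$ for the assertion that the sentence $\Theta$ holds when set quantifiers range over the $\Delta^0_2$-definable sets (with parameters). Put
\begin{equation*}
\T:=\rca+\isigma+\atr'.
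\end{equation*}
This theory demands much of the $\Delta^0_2$-definable sets but little of the actual ones: it does not prove~$\FL$, and $\T+\FL$ does not prove weak K\H{o}nig's lemma (Theorem~\ref{thm:models}). By $\WO(\alpha)$ we express that $\alpha$ is well founded.

\begin{announce}{thm:classification}
A sentence is equivalent over~$\T$ to the extended Goodstein theorem for some effective Goodstein dilator if, and only if, it is equivalent over~$\T$ to a sentence
\begin{equation*}
\WO(\alpha)\land\big(\pi'\lor(\FL\land\Phi')\lor(\ACA\land\Psi)\big),
\end{equation*}
where $\alpha$ is an effective linear order, $\pi$ is a $\Pi^1_1$-sentence and $\Phi,\Psi$ are $\Pi^1_2$-sentences.
\end{announce}

Thus a well ordering principle can express the well foundedness of a fixed order and properties of the $\Delta^0_2$-definable sets. Beyond that, it can only tell whether $\FL$ holds and whether $\ACA$ holds. In particular, on $\omega$-models whose $\Delta^0_2$-definable sets satisfy true second order arithmetic, there are exactly three true well ordering principles for computable predilators: the trivial one, $\FL$ and~$\ACA$ (Corollary~\ref{cor:three}).

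The reason is as follows. To a predilator we attach a family of linear orders, the patterns of its branches. The principle $\WOP(D)$ says, in essence, that no pattern has a $\Delta^0_2$-definable embedding into a well order. The orders that do have such an embedding form one of three classes: all orders if $\FL$ fails, the scattered orders if $\FL$ holds but $\ACA$ fails, and the well orders if $\ACA$ holds. The hypothesis~$\atr'$ is only used in the middle case, where it is optimal (Proposition~\ref{prop:sharp}). We do not have a classification without it. Nevertheless, we can draw conclusions in which it is not mentioned. Recall that $\DNR$ asserts the existence of diagonally non-computable functions and that $\SADS$ is the stable ascending descending sequence principle (see~\cite{dzhafarov-mummert}).

\begin{announce}{thm:zoo}
Let $D$ be a computable predilator, and consider implications over $\omega$-models.
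\begin{enumerate}[label=(\alph*)]
\item If $\WOP(D)$ follows from weak K\H{o}nig's lemma or from the cohesiveness principle, then it holds in~$\REC$.
\item If $\WOP(D)$ follows from a $\Pi^1_2$-principle that admits cone avoidance, then it implies neither $\DNR$ nor $\SADS$.
\end{enumerate}
\end{announce}

The closest earlier work is due to Freund~\cite{freund-zoo}. He has shown that Girard's completeness theorem breaks down below~$\aca$: over $\rca$ with first order Peano arithmetic, the statements from a large part of the reverse mathematics zoo are not equivalent to well ordering principles. His argument uses Girard's ranking of coefficients to separate harmless predilators from those that entail a ``slow'' form of transfinite $\Pi^0_2$-induction. Our Theorems~\ref{thm:criterion} and~\ref{thm:least} follow the same strategy. What we add is a lower bound that is attained, its analytic form, and the classification above it. The link between exponentiation of well orders and $\Pi^0_2$-induction is due to P.~Uftring~\cite{uftring}. Proof-theoretic ordinals of well ordering principles over $\rca$ are studied in~\cite{BCDF}. We have not been able to consult the preprint~\cite{AFP}, which may overlap with our treatment of predilators without branches. Goodstein sequences for dilators go back to~\cite{AGW}, and the correspondence between fast-growing functions and ordinal notations from~\cite{AFRW} has been carried to the level of $\Pi^1_1$-comprehension in~\cite{APW}.

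\section{Well ordering principles and hidden orders}\label{sect:hidden}

In this section we reduce $\WOP(D)$ to a statement about $\Delta^0_2$-definable embeddings into well orders. We then deduce Theorem~\ref{thm:universal}.

We assume that a predilator~$D$ is given together with its support functions, and we use the following description of its extension (see~\cite{girard81,freund-computable} and~\cite[Section~2]{AFRW}). A \emph{term} of arity~$k$ is an element $t\in D(k)$ whose support is all of~$k$. The elements of $D(X)$ are the \emph{instances} $t(a_0,\dots,a_{k-1})$ of terms with \emph{coefficients} $a_0<_X\dots<_Xa_{k-1}$. Different expressions denote different elements. The comparison between two instances depends only on the two terms and on the relative order of the coefficients. Conversely, every system of terms with these properties yields a predilator. Each linear order is a constant predilator, and sums of predilators are formed pointwise. A product $X\times Y$ of orders is compared by the first component first, and $\omega^2$ denotes $\N\times\N$. In $\rca$, binary sums and products of well orders are well orders, and each weakly decreasing sequence in a well order is eventually constant.

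We call $D$ \emph{positive} if raising a single coefficient always raises the instance. This holds when $D(\omega^2)$ is well founded. Indeed, if it fails for position~$i$ of a term~$t$, then we obtain a descending sequence by letting $a_i$ run through $\{i\}\times\N$, with $a_j=(j,0)$ for $j\neq i$.

Instances of a positive predilator are compared lexicographically, once their coefficients have been ranked by priority. The following version of this fact is essentially due to Girard~\cite{girard81}. We give a proof in Appendix~\ref{appendix:priority}.

\begin{proposition}[$\rca$]\label{prop:priority}
Let $D$ be positive. One can rank the positions of each term, writing $\sigma[0],\sigma[1],\dots$ for the coefficients of an instance~$\sigma$ in order of rank, and define relations $\sim_n$ such that the following holds:
\begin{enumerate}[label=(\alph*)]
\item Each $\sim_n$ is an equivalence relation on the terms of arity at least~$n$. All terms are related by~$\sim_0$, and $s\sim_{n+1}t$ entails $s\sim_nt$. For instances $\sigma,\tau$ of terms $s\sim_nt$ and for $i,j<n$, we have $\sigma[i]<\sigma[j]$ precisely when $\tau[i]<\tau[j]$.
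\item Let $\sigma,\tau\in D(X)$ be instances of terms $s\sim_{n+1}t$ with $\sigma[i]=\tau[i]$ for $i<n$. Then $\sigma[n]<_X\tau[n]$ entails $\sigma<_{D(X)}\tau$.
\item Assume that $s\sim_nt$ holds and that $s\sim_{n+1}t$ fails. Then the comparison between instances $\sigma,\tau\in D(X)$ of $s,t$ with $\sigma[i]=\tau[i]$ for $i<n$ has the same outcome for all such $X,\sigma,\tau$.
\end{enumerate}
\end{proposition}

In the following we fix data as in the proposition.

\begin{definition}[$\rca$]
A \emph{branch} of a positive predilator is a sequence of terms $t_0,t_1,\dots$ with $t_n\sim_nt_{n+1}$ for all~$n$. Its \emph{pattern} is the linear order on~$\N$ in which $i$ lies below $j$ if we have $\sigma[i]<\sigma[j]$ for the instances $\sigma$ of $t_n$ with $n>i,j$. We agree that a predilator has no branches if it is not positive.
\end{definition}

Patterns can be prescribed freely:

\begin{example}\label{ex:tree}
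Let $S\subseteq\N^{<\omega}$ be a tree. For each $u\in S$ of length~$n$, let $P_u$ be a linear order on $\{0,\dots,n-1\}$, such that $P_v$ extends $P_u$ whenever $v$ extends~$u$. The associated \emph{tree predilator} sends $X$ to the set of sequences
\begin{equation*}
\langle u_0,x_0,\dots,u_{n-1},x_{n-1}\rangle\quad\text{such that $u\in S$ and $i\mapsto x_i$ embeds $P_u$ into $X$}.
\end{equation*}
These are ordered lexicographically, with each sequence below its proper extensions. The terms are the elements of~$S$. Proposition~\ref{prop:priority} is satisfied if we put $\sigma[i]=x_i$ and let $u\sim_nv$ mean that $u$ and $v$ have a common initial segment of length~$n$. So branches correspond to paths $p$ through~$S$, with pattern $P_p=\bigcup_nP_{p\restriction n}$.

If $S$ consists of a single path with pattern~$P$, we denote the predilator by~$B_P$. The elements of $B_P(b)$ correspond to the subsets of~$b$, and the empty set comes first. Hence $B_P$ becomes a Goodstein dilator when we identify $B_P(b)$ with $\{0,\dots,2^b-1\}$. For the reverse $\omega^*$ of~$\N$ we have $B_{\omega^*}(X)=2^X$. If $\Q$ is presented by the enumeration of dyadic rationals from the introduction, we recover~$B_\Q$.
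\end{example}

A \emph{limit function} $g$ is given by a sequence of functions $g_s:\N\to\N$ such that $g_s(n)$ is eventually equal to $g(n)$ for each~$n$. The sequence exists as a set, while $g$ need not. In the same sense we speak of limit sets, limit branches and limit embeddings. A \emph{limit order} is a limit set that codes a linear order on~$\N$. Objects without the qualifier ``limit'' are always actual sets, and a well order is an actual order without an actual descending sequence.

We use some standard facts about $\rca+\isigma$ (see~\cite[Chapter~I]{hajek-pudlak} and~\cite{belan}). For each $n$, the approximations $g_s\res n$ to a limit function are eventually correct. The limit sets are exactly the $\Delta^0_2$-definable sets, and they form a model of~$\rca$. In particular, limit functions can be composed.

\begin{definition}[$\rca+\isigma$]
A limit order is \emph{hidden} if it has a limit embedding into a well order.
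\end{definition}

\begin{theorem}[$\rca+\isigma$]\label{thm:criterion}
For any predilator~$D$, the principle $\WOP(D)$ is equivalent to the conjunction of the following:
\begin{enumerate}[label=(\roman*)]
\item the order $D(\omega^2)$ is well founded,
\item no limit branch of~$D$ has a hidden pattern.
\end{enumerate}
For a tree predilator, $\WOP(D)$ is equivalent to~(ii) alone.
\end{theorem}
\begin{proof}
First assume~(i), and let $\sigma_0>\sigma_1>\dots$ descend in $D(X)$ for a well order~$X$. We refute~(ii). Let $u_s$ be the term of~$\sigma_s$. By $\Sigma^0_2$-induction on~$n$ we show that there is an~$r$ with
\begin{equation}\label{eq:settle}\tag{$\dag$}
u_s\sim_nu_r\quad\text{and}\quad\sigma_s[i]=\sigma_r[i]\qquad\text{for all $s\geq r$ and $i<n$}.
\end{equation}
This is trivial for $n=0$. For the step, fix $r$ as in~\eqref{eq:settle}. Suppose that $u_s\sim_{n+1}u_{s+1}$ fails for infinitely many $s\geq r$, and enumerate these as $s_0<s_1<\dots$. By transitivity, $u_{s_k}\sim_{n+1}u_{s_{k+1}}$ fails for every~$k$. We can choose instances $\tau_k\in D(\omega^2)$ of the terms $u_{s_k}$ that share their first $n$ coefficients in order of rank: take $(1,0),\dots,(n,0)$ in the appropriate arrangement, which leaves infinitely many points in each gap. By Proposition~\ref{prop:priority}(c) the $\tau_k$ descend, against~(i). So from some point on, all $u_s$ are related by~$\sim_{n+1}$. From there $\sigma_s[n]$ is weakly decreasing, by Proposition~\ref{prop:priority}(b), and hence eventually constant. This completes the induction.

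For a tree predilator we do not need~(i) in this argument. Here the nodes $u_s$ with $s\geq r$ have length above~$n$, since the sequence descends, and their entries at position~$n$ form a weakly decreasing sequence in~$\N$.

The least $r=r(n)$ with~\eqref{eq:settle} is a weakly increasing limit function of~$n$. Hence $t_n=u_{r(n)}$ defines a limit branch, and $i\mapsto\sigma_{r(i+1)}[i]$ is a limit embedding of its pattern into~$X$.

For the converse, we note that $\WOP(D)$ entails~(i). Now let $(t_n)$ be a limit branch, and let $f$ be a limit embedding of its pattern into a well order~$X$. We refute $\WOP(D)$. Write $t_{n,s}$ and $f_s$ for the approximations. Let $\ell_s$ be the largest $\ell\leq s$ with the following properties: the $t_{n,s}$ for $n\leq\ell$ are terms of arity at least~$n$; we have $t_{n,s}\sim_nt_{n+1,s}$ for $n<\ell$; and $f_s(0),\dots,f_s(\ell-1)$ are elements of~$X$ that are ordered like the first $\ell$ coefficients of an instance of~$t_{\ell,s}$. Put $u_s=t_{\ell_s,s}$. For each~$n$, all large~$s$ satisfy $\ell_s\geq n$ as well as $u_s\sim_nt_n$ and $f_s\res n=f\res n$. Therefore
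\begin{equation*}
d(s):=\max\{n\leq\min(\ell_s,\ell_{s+1})\,|\,u_s\sim_nu_{s+1}\text{ and }f_s\res n=f_{s+1}\res n\}
\end{equation*}
tends to infinity. After discarding finitely many stages, we may assume that everything is defined and that $d(s)>0$ holds for all~$s$.

The idea is to pay for each change in the approximation by lowering the last coefficient that is not affected. Let $W$ be the order on~$\N$ in which $r$ lies below $s$ if we have $d(r)<d(s)$, or $d(r)=d(s)$ and $r>s$. Each element has finitely many predecessors, so $W$ is a well order. Hence the same holds for
\begin{equation*}
Y=(X+\{\top\})\times(\N+W+\{\infty\}).
\end{equation*}
Let $w_s(i)\in W$ be the last stage $r<s$ with $d(r)=i+1$, and put $w_s(i)=\infty$ if there is none. Choose an instance $\sigma_s\in D(Y)$ of $u_s$ with
\begin{equation*}
\sigma_s[i]=(f_s(i),w_s(i))\qquad\text{for $i<\ell_s$}.
\end{equation*}
There is room for the remaining coefficients, since each gap contains a set $\{x\}\times\N$ with $x\in X+\{\top\}$. For $n=d(s)-1$ we have $u_s\sim_{n+1}u_{s+1}$ and $\sigma_{s+1}[i]=\sigma_s[i]$ for $i<n$, as well as
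\begin{equation*}
\sigma_{s+1}[n]=(f_s(n),s)<_Y(f_s(n),w_s(n))=\sigma_s[n].
\end{equation*}
By Proposition~\ref{prop:priority}(b), the $\sigma_s$ descend in~$D(Y)$.
\end{proof}

Recall that a linear order is \emph{scattered} if $\Q$ does not embed into it. We need a slight refinement of the normal form theorem.

\begin{lemma}\label{lem:normal-form}
Let $\Phi$ be a sentence $\forall p\in2^\N\,\varphi(p)$ with $\varphi\in\Sigma^1_1$. There is a primitive recursive family of orders $P^\Phi_u$ for $u\in2^{<\omega}$ as in Example~\ref{ex:tree}, such that $\aca$ proves
\begin{equation*}
\varphi(p)\quad\Leftrightarrow\quad\text{$P^\Phi_p$ is ill founded}\quad\Leftrightarrow\quad\text{$P^\Phi_p$ is not scattered}.
\end{equation*}
\end{lemma}
\begin{proof}
By~\cite[Lemma~V.1.4]{simpson}, the formula $\varphi(p)$ says that a certain tree $U_p\subseteq\N^{<\omega}$ has a path, where the nodes of length~$n$ are determined by $p\res n$. Let $V_p$ consist of the sequences $v$ with $\langle\lfloor v_0/2\rfloor,\lfloor v_1/2\rfloor,\dots\rangle\in U_p$. Identify finite sequences with numbers, so that no sequence is longer than its code. We let $P^\Phi_p$ consist of the numbers outside~$V_p$ in their usual order, followed by $V_p$ in the Kleene--Brouwer order. By~\cite[Lemma~V.1.3]{simpson}, this order is ill founded precisely when $U_p$ has a path. Over any such path, $V_p$ contains a copy of the full binary tree. The nodes of this copy that end in an even number are densely ordered.
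\end{proof}

We can now prove the first theorem from the introduction.

\begin{theorem}\label{thm:universal}
For each predilator~$D$ one can construct a Goodstein dilator~$D^\circ$ with $D^\circ(b)=\{0,\dots,2^b-1\}$ such that $\GS(D^\circ)$ is equivalent to $\WOP(D)$, provably in $\rca+\isigma$. Every $\Pi^1_2$-sentence that implies $\ACA$ over~$\rca$ is equivalent over $\rca$ to the extended Goodstein theorem for an effective Goodstein dilator with these values.
\end{theorem}
\begin{proof}
Let $t_0$ be the least term of $1+D$, which has arity zero. For $k>0$, let $t_k$ be the term of $D$ with code~$k$ if there is one, and $t_k=t_0$ otherwise. We assume that codes exceed arities, so that the arity $n(k)$ of $t_k$ is at most~$k$. Define $D^\circ(X)$ as the set of finite subsets $a=\{a_0<_X\dots<_Xa_{k-1}\}$ of~$X$, ordered by lexicographic comparison of the tuples
\begin{equation*}
\big(t_k(a_0,\dots,a_{n(k)-1}),\,k,\,a_0,\dots,a_{k-1}\big).
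\end{equation*}
This is a predilator with one term of each arity, and the empty set is least. It becomes a Goodstein dilator when we identify $D^\circ(b)$ with $\{0,\dots,2^b-1\}$.

We can embed $D(X)$ into $D^\circ(X+\N)$, by sending $t_k(a)$ to the union of $a$ and the first $k-n(k)$ elements of~$\N$. Hence $\rca$ shows that $\WOP(D^\circ)$ implies $\WOP(D)$. Conversely, assume $\WOP(D)$ and consider a weakly decreasing sequence in $D^\circ(X)$ for a well order~$X$. The first and then the second entry of the tuples become constant. By $\Sigma^0_2$-induction, so do the remaining $k$ entries. In view of~\eqref{eq:AFRW}, this proves the first claim.

Given a $\Pi^1_2$-sentence $\Psi$ that implies~$\ACA$, let $E$ be the tree predilator for the orders~$P^\Psi_u$. Under $\ACA$ all limit sets exist, so that the hidden orders are the well orders. Hence $\aca$ proves that $\WOP(E)$ is equivalent to~$\Psi$, by Theorem~\ref{thm:criterion} (this is Girard's completeness theorem). For $D=B_{\omega^*}+E$ we get an equivalence between $\WOP(D)$ and~$\Psi$ over~$\rca$, by~\cite{girard87,hirst}. Finally, $\isigma$ was only used to get from $\WOP(D)$ to $\GS(D^\circ)$, and it follows from~$\ACA$.
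\end{proof}

\section{From Goodstein sequences to Cauchy sequences}\label{sect:cauchy}

In this section we try to hide a given limit order, and we examine what happens when the attempt fails. This leads to the equivalence between $\GS(B_\Q)$ and~$\FL$, and to the minimality of these principles.

A \emph{clock} is a function $d:\N\to\N$ with $d(s)\leq s$ that tends to infinity. It \emph{controls} a sequence of functions $g_s$ if $g_s$ and $g_{s+1}$ agree below~$d(s)$, for every~$s$. The approximations of a limit function are controlled by the clock that picks the largest $n\leq s$ with $g_s\res n=g_{s+1}\res n$. By taking minima, we can control finitely many approximations at once.

A limit order $P$ can be approximated by linear orders $P_s$ on $\{0,\dots,s-1\}$. To see this, take the longest initial part on which the given approximation is a linear order, and extend it arbitrarily. We say that $d$ controls $P$ if $P_s$ and $P_{s+1}$ agree below~$d(s)$, for every~$s$. The next construction maintains a copy of~$P_s$. At each step it abandons the points with index at least~$d(s)$ and puts their replacements as high as possible.

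\begin{definition}[$\rca+\isigma$]
Let $d$ be a clock that controls~$P$. We define finite orders $\emptyset=X_0\subseteq X_1\subseteq\dots$ and embeddings $f_s:P_s\to X_s$. For $i<d(s)$ put $f_{s+1}(i)=f_s(i)$. For $d(s)\leq i\leq s$, let $f_{s+1}(i)$ be a new point, which is said to be \emph{born} at stage~$s+1$. It is placed as follows:
\begin{enumerate}[label=(\roman*)]
\item If some $j<d(s)$ lies above $i$ in $P_{s+1}$, take the $P_{s+1}$-least such~$j$. The new point goes below $f_s(j)$, but above all points of $X_s$ that lie below~$f_s(j)$.
\item Otherwise, the new point goes above all of~$X_s$.
\end{enumerate}
New points in the same place are ordered as in~$P_{s+1}$. We put $X(P,d)=\bigcup_sX_s$.
\end{definition}

The order $X(P,d)$ exists as a set. Since $d$ tends to infinity, the $f_s$ converge to a limit embedding $f$ of $P$ into~$X(P,d)$. The following lemma says that a descent from an old point to a younger one must pass a point that has not been abandoned in between.

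\begin{lemma}[$\rca+\isigma$]\label{lem:pass}
Consider $y\in X_s$ and a point $z<y$ that is born at stage $s'>s$. Put $e=\min\{d(r)\,|\,s\leq r<s'\}$. Then we have $z<f_s(j)\leq y$ for some $j<e$.
\end{lemma}
\begin{proof}
The map $f_r\res e$ is the same for all $r$ with $s\leq r\leq s'$. Pick $t$ with $s\leq t<s'$ and $d(t)=e$. We prove the conclusion for all points $z<y$ that are born at a stage $r+1$ with $t\leq r<s'$, by induction on~$r$. In view of $z<y\in X_r$, the point $z$ was placed by clause~(i). Hence we have $z<f_r(j)\leq y$ for some $j<d(r)$. If $j<e$, we are done. Otherwise we have $r>t$, and $j\geq d(t)$ shows that $f_r(j)$ was born after stage~$t$. It is thus different from~$y$, and we can apply the induction hypothesis to $f_r(j)<y$.
\end{proof}

Only finitely many points are born at each stage. If $X(P,d)$ is ill founded, it thus contains points $y_0>y_1>\dots$ that are born at stages $c_0<c_1<\dots$. Such stages are rarely separated by small values of the clock:

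\begin{lemma}[$\rca+\isigma$]\label{lem:count}
For $y_k$ and $c_k$ as above, put $e_k=\min\{d(r)\,|\,c_k\leq r<c_{k+1}\}$. For each $e$, fewer than $e!$ indices $k$ satisfy $e_k<e$.
\end{lemma}
\begin{proof}
Fix $K$, and let $N_e$ be the number of indices $k<K$ with $e_k<e$. The other indices below~$K$ form at most $N_e+1$ intervals. Throughout the stages that belong to one interval, the map $f_r\res e$ does not change. The number of $j<e$ with $f_r(j)\leq y_k$ is thus weakly decreasing in~$k$. By Lemma~\ref{lem:pass}, it drops between $k$ and $k+1$ whenever $e_k=e$. So each interval contains at most $e$ indices with $e_k=e$. This yields
\begin{equation*}
N_{e+1}+1\leq N_e+e\cdot(N_e+1)+1=(e+1)\cdot(N_e+1).
\end{equation*}
In view of $N_0=0$ we get $N_e+1\leq e!$.
\end{proof}

The bound depends neither on $P$ nor on~$d$. This is the key to the main result of the section. On Baire space $\N^\N$ we use the metric with $\rho(g,h)=2^{-n}$ for the least~$n$ with $g(n)\neq h(n)$.

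\begin{theorem}\label{thm:FL}
The following are equivalent over $\rca+\isigma$:
\begin{enumerate}[label=(\roman*)]
\item the finite length principle $\FL$,
\item the restriction of $\FL$ to Baire space,
\item the order $\Q$ is not hidden,
\item some limit order is not hidden,
\item the extended Goodstein theorem for~$B_\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements~(iii) and~(v) are equivalent by~\eqref{eq:AFRW} and Theorem~\ref{thm:criterion}. Clearly (i) implies~(ii) and (iii) implies~(iv).

Let us assume~(ii) and deduce~(iii). Put $Q_n=\{i/2^n\,|\,0\leq i\leq2^n\}$, and let $f$ be a limit embedding of $\bigcup_nQ_n$ into an order~$X$. We must find a descending sequence in~$X$. If $n\leq s$ and the approximation $f_s$ embeds $Q_n$ into~$X$, let $g_s(n)$ be twice the code of $f_s\res Q_n$. Otherwise put $g_s(n)=2s+1$. The $g_s$ are distinct and form a Cauchy sequence in Baire space. Take a subsequence $(g_{c_k})$ of finite length. After removing an initial part, we may assume that all partial sums are below~$1/2$, for otherwise $\Sigma^0_1$-induction would yield arbitrarily large ones. Write
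\begin{equation*}
\rho(g_{c_k},g_{c_{k+1}})=2^{-n_k-1}.
\end{equation*}
Then $f_{c_k}$ and $f_{c_{k+1}}$ restrict to the same embedding of $Q_{n_k}$, and the partial sums of $\sum_k2^{-n_k}$ are below~$1$. Put $a_0=1$, and let $a_{k+1}$ be the largest element of $Q_{n_k}$ that lies strictly below~$a_k$. We have $a_{k+1}\geq a_k-2^{-n_k}$, so that all $a_k$ are defined and positive. The map $f_{c_k}$ is an embedding on some $Q_n$ that contains both $a_k$ and~$a_{k+1}$. We thus obtain
\begin{equation*}
f_{c_{k+1}}(a_{k+1})=f_{c_k}(a_{k+1})<_Xf_{c_k}(a_k)
\end{equation*}
for every~$k$, as required.

Let us now assume that $P$ is not hidden and deduce~(i). Given a Cauchy sequence $(x_s)$, put $\varepsilon_n=2^{-n}/(n+2)!$ and define markers $g_s(n)$ as follows. Start with $g_0(n)=0$. By computing the distance between $x_{g_s(n)}$ and $x_{s+1}$ with sufficient precision, we can confirm that it is below~$\varepsilon_n$ or that it is above~$\varepsilon_n/2$. Put $g_{s+1}(n)=g_s(n)$ in the first case and $g_{s+1}(n)=s+1$ in the second. Then we always have $\rho(x_{g_s(n)},x_s)<\varepsilon_n$. By the Cauchy property, each marker moves finitely often.

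Choose a clock $d$ that controls both $P$ and~$(g_s)$. Since $P$ is not hidden, $X(P,d)$ is ill founded. Take $c_k$ and $e_k$ as in Lemma~\ref{lem:count}. By that lemma, no $e_k$ is zero, and $e_k=n+1$ holds for fewer than $(n+2)!$ indices~$k$. For each such index, the $n$-th marker does not move between stages $c_k$ and~$c_{k+1}$, which gives $\rho(x_{c_k},x_{c_{k+1}})<2\varepsilon_n$. All partial sums are thus bounded by $\sum_n(n+2)!\cdot2\varepsilon_n=4$.
\end{proof}

\begin{remark}
The induction principle in the base theory follows from $\GS(B_\Q)$, so that the latter is equivalent to $\isigma+\FL$ over~$\rca$. Indeed, let $Y$ be a well order, and let $K$ be the finite order on the first $k$ points of~$\Q$. The lexicographic power $Y^k$ embeds into $B_\Q(K\times Y)$, by $(y_i)_{i<k}\mapsto\langle(i,y_i)\rangle_{i<k}$. So all these powers are well founded, and hence so is the ordinal power $Y^\omega$. Uftring~\cite{uftring} has shown that this last statement, for all well orders~$Y$, is equivalent to $\Pi^0_2$-induction and thus to~$\isigma$.
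\end{remark}

To see that $\FL$ has content on $\omega$-models, we diagonalize.

\begin{lemma}\label{lem:low}
For every low set $L$ there is a computable Cauchy sequence in Baire space without an $L$-computable subsequence of finite length.
\end{lemma}
\begin{proof}
Let $h_e$ be the $e$-th partial $L$-computable function of two arguments. Consider the values $h_e(0,e),h_e(1,e),\dots$ up to the first that is undefined. The jump of $L$ can decide whether this list is non-empty and changes at most $2^e$ times, and in that case it can find the final value. Let $g(e)$ be this value plus one, and $g(e)=0$ in the remaining case. Since $L$ is low, $g$ is the limit of a computable sequence~$(g_s)$. Suppose that some $L$-computable subsequence $(g_{c_k})$ has finite length. We may assume that the length is at most~$1$. Pick $e$ with $h_e(k,n)=g_{c_k}(n)$. Each change of $h_e(k,e)$ contributes at least $2^{-e}$ to the length. So there are at most $2^e$ changes, which yields $g(e)=g(e)+1$.
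\end{proof}

\begin{theorem}\label{thm:least}
The principle $\FL$ fails in~$\REC$. If $D$ is any computable predilator such that $\WOP(D)$ fails in~$\REC$, then every $\omega$-model of $\WOP(D)$ satisfies~$\FL$.
\end{theorem}
\begin{proof}
The first claim holds by Lemma~\ref{lem:low}. Now let $M$ be an $\omega$-model of $\WOP(D)$ in which $\FL$ fails. By Theorem~\ref{thm:FL}, every limit order of $M$ is hidden. By Theorem~\ref{thm:criterion}, the model $M$ thus satisfies the statement that $D(\omega^2)$ is well founded and that $D$ has no limit branch. This statement is $\Pi^1_1$, so it is inherited by $\REC\subseteq M$. Applying Theorem~\ref{thm:criterion} in $\REC$, we see that $\WOP(D)$ holds there.
\end{proof}

\section{Scattered orders and the classification}\label{sect:classification}

In this section we determine the hidden orders in the theory~$\T$, and we derive Theorem~\ref{thm:classification}. Note that $\T$ makes every arithmetically definable class a limit set, and that it proves arithmetical induction.

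The remaining task is to hide a scattered order when $\ACA$ fails. We use that such an order has only countably many initial segments, a fact whose connection with $\atr$ is due to P.~Clote~\cite{clote}.

\begin{proposition}[$\T$]\label{prop:scattered}
Let $P$ be a limit order such that there is no limit embedding of $\Q$ into~$P$. If $P$ is not hidden, then $\ACA$ holds.
\end{proposition}
\begin{proof}
We first argue among the limit sets, which satisfy~$\atr$. The initial segments of $P$ are the paths through a binary tree. Suppose that this tree has a perfect subtree. Call a pair $(a,b)$ wide if some path through the subtree contains $a$ but not~$b$. Wide pairs exist, and they satisfy $a<_Pb$. If $(a,b)$ is wide, then there are two paths $R\subsetneq\tilde R$ that witness this, and any $c\in\tilde R\setminus R$ makes $(a,c)$ and $(c,b)$ wide. By recursion we could thus embed $\Q$ into~$P$. So there is no perfect subtree. By the perfect set theorem~\cite[Theorem~V.5.5]{simpson}, there is a limit sequence $R^0,R^1,\dots$ that includes every limit set that is an initial segment of~$P$.

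We now show that an arbitrary limit set $A$ exists as a set. This yields $\Sigma^0_1$-comprehension and hence~$\ACA$. Let $g$ be the limit function such that $g(n)$ codes the restrictions of $A,R^0,\dots,R^n$ to $\{0,\dots,n\}$. Choose a clock $d$ that controls $P$ and the approximations of~$g$. Since $P$ is not hidden, there are points $y_0>y_1>\dots$ in $X(P,d)$ that are born at stages $c_0<c_1<\dots$. For the limit embedding $f$ of $P$ into $X(P,d)$, the class
\begin{equation*}
R=\{j\in\N\,|\,f(j)<y_k\text{ for all }k\}
\end{equation*}
is an arithmetically definable initial segment of~$P$. Fix $i$ with $R=R^i$.

For $n>i$ we compute stages $m(n)$ such that $d(s)\geq n$ holds for all $s\geq m(n)$. A suitable value $m(i+1)$ is fixed in advance. Suppose that we have found~$m(n)$. At this stage, the approximations of $f\res n$ and $g\res n$ are final. From the second we can read off which $j<n$ belong to~$R$. Search for an index $k$ with $c_k\geq m(n)$ and
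\begin{equation*}
y_k<f(j)\qquad\text{for all $j<n$ with $j\notin R$}.
\end{equation*}
It exists by the definition of~$R$. We put $m(n+1)=c_k$. To see that this is correct, suppose that $d(t)=n$ holds for some $t\geq c_k$, and pick $l$ with $c_l>t$. Lemma~\ref{lem:pass} yields $y_l<f(j)\leq y_k$ for some $j<n$. The first inequality gives $j\notin R$, and then the second contradicts the choice of~$k$.

By arithmetical induction, the computation of $m(n)$ terminates with a correct result for each $n>i$. It consults actual sets only, so $m$ exists by recursive comprehension. Finally, we can read off $A\res n$ from the approximation of $g$ at stage~$m(n)$.
\end{proof}

\begin{theorem}[$\T$]\label{thm:hidden}
Let $P$ be a limit order.
\begin{enumerate}[label=(\alph*)]
\item If $\FL$ fails, then $P$ is hidden.
\item If $\FL$ holds and $\ACA$ fails, then $P$ is hidden precisely when there is no limit embedding of $\Q$ into~$P$.
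\item If $\ACA$ holds, then so does $\FL$, and $P$ is hidden precisely when it is a well order.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(a) is contained in Theorem~\ref{thm:FL}. If $P$ is hidden and has a limit copy of~$\Q$, then $\Q$ is hidden, so that $\FL$ fails. Together with Proposition~\ref{prop:scattered}, this gives~(b). In~(c) all limit sets exist, so that the hidden orders are the well orders and $\Q$ is not among them.
\end{proof}

For a predilator $D$ we consider three statements, each of which implies the next:
\begin{align*}
\pi_D&:\quad\text{$D$ has no branch},\\
\Phi_D&:\quad\text{no branch of $D$ has a scattered pattern},\\
\Psi_D&:\quad\text{no branch of $D$ has a well founded pattern}.
\end{align*}
The first is $\Pi^1_1$ and the others are~$\Pi^1_2$. Combining Theorem~\ref{thm:criterion} with the three cases of Theorem~\ref{thm:hidden}, we obtain the following.

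\begin{corollary}[$\T$]\label{cor:evaluate}
For every predilator $D$, the principle $\WOP(D)$ is equivalent to
\begin{equation*}
\WO(D(\omega^2))\land\big(\pi_D'\lor(\FL\land\Phi_D')\lor(\ACA\land\Psi_D)\big).
\end{equation*}
For a tree predilator, the first conjunct can be omitted.
\end{corollary}

It remains to see that all statements of this shape occur.

\begin{theorem}\label{thm:classification}
A sentence is equivalent over~$\T$ to the extended Goodstein theorem for some effective Goodstein dilator if, and only if, it is equivalent over~$\T$ to a sentence
\begin{equation*}
\WO(\alpha)\land\big(\pi'\lor(\FL\land\Phi')\lor(\ACA\land\Psi)\big),
\end{equation*}
where $\alpha$ is an effective linear order, $\pi$ is a $\Pi^1_1$-sentence and $\Phi,\Psi$ are $\Pi^1_2$-sentences.
\end{theorem}
\begin{proof}
One direction follows from~\eqref{eq:AFRW} and Corollary~\ref{cor:evaluate}. For the other, we may replace $\Phi$ by $\pi\lor\Phi$ and $\Psi$ by $\pi\lor\Phi\lor\Psi$. This yields an equivalent sentence, because $\ACA$ implies $\FL$ and makes each $\Theta'$ equivalent to~$\Theta$. So we assume that $\pi$ implies $\Phi$ and that $\Phi$ implies~$\Psi$. The second conjunct then amounts to $\pi'$, $\Phi'$ and $\Psi$ in cases (a), (b) and~(c) of Theorem~\ref{thm:hidden}, respectively.

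Take a primitive recursive tree $U$ such that $\pi$ is equivalent over $\aca$ to the statement that $U$ has no path. Let $S$ consist of the sequences $u$ with $\langle\lfloor u_0/2\rfloor,\lfloor u_1/2\rfloor,\dots\rangle\in U$. A path through $S$ is given by a path through~$U$ and an arbitrary sequence $p\in2^\N$ of parities. Using Lemma~\ref{lem:normal-form}, we define two tree predilators on~$S$. In $D_1$, such a path has the pattern $P^\Phi_p+\omega^*$, with the summands coded by the even and odd numbers. In $D_2$, it has the pattern~$P^\Psi_p$. Over $\aca$, and hence among the limit sets, the associated statements are equivalent to those in the following table:
\begin{equation*}
\begin{array}{c|ccc}
E&\pi_E&\Phi_E&\Psi_E\\\hline
D_1&\pi&\Phi&0=0\\
D_2&\pi&\Psi&\Psi
\end{array}
\end{equation*}
By Corollary~\ref{cor:evaluate}, the conjunction of $\WOP(D_1)$ and $\WOP(D_2)$ amounts to $\pi'$, $\Phi'$ and $\Psi$ in the three cases. The given sentence is thus equivalent to $\WOP(D)$ for $D=\alpha+D_1+D_2$. By Theorem~\ref{thm:universal}, it is equivalent to $\GS(D^\circ)$.
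\end{proof}

\section{Models with prescribed limit sets}\label{sect:models}

In this section we show that all three cases of Theorem~\ref{thm:hidden} occur, and that they do so with any given collection of limit sets. This yields the remaining claims from the introduction. We now argue in ordinary mathematics. For an $\omega$-model $M$, the limit sets form the $\omega$-model
\begin{equation*}
M'=\{A\subseteq\N\,|\,A\leq_TZ'\text{ for some }Z\in M\},
\end{equation*}
and $\Theta'$ holds in $M$ precisely when $\Theta$ holds in~$M'$.

We need two ways to extend a model. The first is a standard form of jump inversion, which we prove for completeness.

\begin{lemma}\label{lem:inversion}
Let $U\subseteq\N^{<\omega}$ be a tree without a $Z$-computable path. For every set $A$ there is a $G$, arithmetical in $Z\oplus U\oplus A$, such that $A\leq_TG'$ and $U$ has no $Z\oplus G$-computable path.
\end{lemma}
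\begin{proof}
We build $G:\N\times\N\to2$ as a union of finite functions $\gamma_0\subseteq\gamma_1\subseteq\dots$. At step~$e$, call a finite $\gamma\supseteq\gamma_e$ admissible if $\gamma(i,s)=A(i)$ holds for all new arguments $(i,s)$ with $i<e$. The admissible functions form a computable set, which contains all later~$\gamma_n$. Let $o(\gamma)$ be the finite sequence that the $e$-th Turing functional produces from $Z\oplus\gamma$ within as many steps as $\gamma$ has arguments.

If $o(\gamma)\notin U$ holds for some admissible $\gamma$, choose such a~$\gamma$. Otherwise, choose an admissible $\gamma$ such that the length of $o(\delta)$ is bounded for admissible $\delta\supseteq\gamma$. It exists, for if not, then $Z$ could compute a chain of admissible functions with longer and longer outputs, and hence a path through~$U$. In both cases, let $\gamma_{e+1}\supseteq\gamma$ be admissible and defined on $\{0,\dots,e\}^2$. Then the $e$-th functional computes no path from $Z\oplus G$, and we have $A(i)=\lim_sG(i,s)$ for each~$i$.
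\end{proof}

The second lemma adds descending sequences. A \emph{selector} for $C\subseteq\N\times\N$ is a function $g$ with $(n,g(n))\in C$ for all~$n$. By an \emph{open end} of a linear order we mean a non-empty upward closed subset without a least element.

\begin{lemma}\label{lem:descend}
Assume that none of $C_0,\dots,C_k$ has a $Z$-computable selector, and let $C$ be their join. Let $I$ be an open end of a $Z$-computable order~$X$ that is not $\Pi^0_1$ in $Z\oplus C$. Then there is a descending sequence $y$ in~$X$, arithmetical in $Z\oplus C\oplus I$, such that no $C_i$ has a $Z\oplus y$-computable selector.
\end{lemma}
\begin{proof}
We build $y$ from finite descending sequences in~$I$, each of which has a proper extension of the same kind. Suppose that we have reached~$\tau$ and want to prevent a given functional from computing a selector for~$C_i$. Call a finite descending extension $\upsilon$ of $\tau$ wrong if the functional computes, from $Z\oplus\upsilon$, a value $m$ at some argument $n$ with $(n,m)\notin C_i$. If there is a wrong extension in~$I$, we pass to it.

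Otherwise no action is needed. To see this, let $J$ be the set of $x\in X$ for which there is a wrong extension whose new entries are all $\geq_Xx$. This set is disjoint from $I$ and $\Sigma^0_1$ in $Z\oplus C$. By the assumption on~$I$, there is an $x\in X\setminus(I\cup J)$. The extensions with new entries $\geq_Xx$ form a $Z$-computable set. It contains all extensions in~$I$ and no wrong ones. If each argument $n$ received a value from some extension in this set, then $Z$ would compute a selector. Hence the functional is not total on $Z\oplus y$.
\end{proof}

Let $N$ be an $\omega$-model of $\aca$. We call an order $P\in N$ \emph{rich} if, for every $A\in N$, it has an open end in $N$ that is not computable from~$A$. The order $\Q$ is rich, because any set can be coded by an irrational number.

\begin{theorem}\label{thm:models}
For every countable $\omega$-model $N$ of $\aca$ there are $\omega$-models $M_0$ and $M_1$ with $M_0'=M_1'=N$ and the following properties:
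\begin{enumerate}[label=(\alph*)]
\item The principle $\FL$ fails in~$M_0$.
\item No rich order of $N$ is hidden in~$M_1$, so that $M_1$ satisfies~$\FL$. The principles $\DNR$ and $\SADS$ fail in~$M_1$, and hence so do weak K\H{o}nig's lemma and~$\ACA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each model is the Turing ideal generated by a sequence $\emptyset=Z_0\leq_TZ_1\leq_T\dots$ of sets in~$N$. Since $N$ is closed under jumps, the limit sets of such a model lie in~$N$.

(a) Take a computable Cauchy sequence without a computable subsequence of finite length, by Lemma~\ref{lem:low}. Let $U$ be the arithmetical tree of its finite subsequences of length at most~$1$ (in the metric sense). Enumerate $N$ as $A_0,A_1,\dots$. By Lemma~\ref{lem:inversion} we can achieve $A_n\leq_TZ_{n+1}'$, while no $Z_n$ computes a path through~$U$. As any subsequence of finite length has a tail that is such a path, $\FL$ fails.

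(b) Let $C_0$ consist of the pairs $(n,m)$ such that the $n$-th partial computable function does not have value $m$ at~$n$. Its selectors are the diagonally non-computable functions. Take a computable order of type $\omega+\omega^*$ without computable infinite ascending or descending sequences (see~\cite{hirschfeldt-shore}). Let $C_1$ and $C_2$ consist of the pairs $(n,m)$ with $n<m$ such that $m$ lies in the part of type $\omega$ and $\omega^*$, respectively. These three arithmetical sets have no computable selectors. In a model that contains no selectors for them, $\DNR$ and $\SADS$ fail. We keep all $Z_n$ from computing such selectors, while we attend to countably many tasks of two kinds.

First, each $A\in N$ must be computable from some~$Z_n'$. For this we use Lemma~\ref{lem:inversion}, where $U$ is the disjoint union of the three trees of partial selectors.

Secondly, whenever $h\in N$ embeds a rich order $P$ into an order $X$ that is computable from some~$Z_n$, we must add a descending sequence in~$X$. Let $Z\geq_TX$ be the current set and $C=C_0\oplus C_1\oplus C_2$. Choose an open end $F\in N$ of $P$ that is not computable from $(Z\oplus C)'\oplus h$. The upward closure $I\in N$ of $h[F]$ is an open end of~$X$ with $F=h^{-1}[I]$. Hence $I$ is not $\Pi^0_1$ in $Z\oplus C$, and Lemma~\ref{lem:descend} applies.

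All limit embeddings of $M_1$ lie in~$N$. So no rich order is hidden, and $\FL$ holds by Theorem~\ref{thm:FL}.
\end{proof}

Let $D$ be a computable predilator such that $D(\omega^2)$ is well founded, and assume that $N$ satisfies~$\atr$. By Corollary~\ref{cor:evaluate}, the principle $\WOP(D)$ holds in $M_0$, $M_1$ and~$N$ precisely when $N$ satisfies $\pi_D$, $\Phi_D$ and $\Psi_D$, respectively. Thus two such predilators yield equivalent principles on the $\omega$-models of $\T$ precisely when their three statements are equivalent on the $\omega$-models of~$\atr$. If the three statements receive their actual truth values, we get a trichotomy:

\begin{corollary}\label{cor:three}
Consider the $\omega$-models $M$ for which $M'$ satisfies all true sentences of second order arithmetic. Let $D$ be a computable predilator for which $\WOP(D)$ is true. On these models, $\WOP(D)$ is
\begin{enumerate}[label=(\alph*)]
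\item always satisfied if $D$ has no branch,
\item equivalent to $\FL$ if $D$ has a branch but none with a scattered pattern,
\item equivalent to $\ACA$ if $D$ has a branch with a scattered pattern.
\end{enumerate}
The three resulting classes of models are distinct.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:criterion}, both $\WO(D(\omega^2))$ and $\Psi_D$ are true. The three cases now follow from Corollary~\ref{cor:evaluate}. For the last claim, apply Theorem~\ref{thm:models} to a countable elementary submodel $N$ of the full $\omega$-model.
\end{proof}

Next, we show that the use of $\atr'$ in Theorem~\ref{thm:hidden}(b) is optimal.

\begin{proposition}\label{prop:sharp}
Let $N$ be a countable $\omega$-model of $\aca$ that does not satisfy~$\atr$. Then some order is scattered in $N=M_1'$ but not hidden in~$M_1$.
\end{proposition}
\begin{proof}
By~\cite[Theorem~V.5.5]{simpson}, there is a binary tree $U\in N$ that has, in the sense of~$N$, uncountably many paths and no perfect subtree. Let $P$ be its Kleene--Brouwer order. For each path~$p$, the upward closure of $\{p\res n\,|\,n\in\N\}$ is an open end. It computes~$p$, because it contains the node $(p\res n)^\frown0$ precisely when $p(n)=0$. So $P$ is rich, and hence not hidden in~$M_1$.

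Suppose that $h\in N$ embeds $\Q$ into~$P$. Call a node big if at least two of its extensions lie in the range of~$h$. The extensions of any node form a convex subset of~$P$. For a big node $u$, we thus find rationals $a<b<c$ such that $h$ maps all of $[a,c]$ to extensions of~$u$. Fix $m$ above the length of~$h(b)$. By the pigeonhole principle, some node $v$ of length $m$ has two extensions in $h[(a,b)]$, and some node $w$ of length $m$ has two extensions in $h[(b,c)]$. Since $h(b)$ extends neither, convexity yields $v\neq w$. So the big nodes form a perfect subtree in~$N$, which is impossible.
\end{proof}

Finally, we turn to the reverse mathematics zoo. A $\Pi^1_2$-principle \emph{admits cone avoidance} if, for all $A\not\leq_TZ$, each $Z$-computable instance has a solution $Y$ with $A\not\leq_TZ\oplus Y$.

\begin{theorem}\label{thm:zoo}
Let $D$ be a computable predilator, and consider implications over $\omega$-models.
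\begin{enumerate}[label=(\alph*)]
\item If $\WOP(D)$ follows from weak K\H{o}nig's lemma or from the cohesiveness principle, then it holds in~$\REC$.
\item If $\WOP(D)$ follows from a $\Pi^1_2$-principle that admits cone avoidance, then it implies neither $\DNR$ nor $\SADS$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Theorem~\ref{thm:least}, it suffices to show that neither principle implies~$\FL$. Weak K\H{o}nig's lemma has an $\omega$-model whose sets are all computable from one low set~\cite[Section~VIII.2]{simpson}, so Lemma~\ref{lem:low} applies. In a model $M_0$ from Theorem~\ref{thm:models}, each $Z$ lies below some $Y$ with $Z''\leq_TY'$. This entails the cohesiveness principle~\cite{jockusch-stephan}.

(b) The given principle is true, so $\WOP(D)$ is true and $D(\omega^2)$ is well founded. We build a countable $\omega$-model $M$ from a sequence of sets $Z_0\leq_TZ_1\leq_T\dots$ that do not compute~$\emptyset'$. By cone avoidance, we can add solutions for all instances of the given principle. By Lemma~\ref{lem:inversion}, applied to the tree of initial segments of~$\emptyset'$, we can also put the hyperjump of each $Z_n$ into~$M'$. Then $N=M'$ is closed under hyperjumps, so it satisfies $\Pi^1_1$-comprehension and hence $\atr$ (see~\cite[Section~VII.1]{simpson}).

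The model $M$ satisfies $\T$ and $\WOP(D)$ but not~$\ACA$. By Corollary~\ref{cor:evaluate}, the statement $\Phi_D$ holds in~$N$. Now take $M_1$ with $M_1'=N$ from Theorem~\ref{thm:models}. It satisfies $\T$, $\FL$ and $\Phi_D'$, and hence $\WOP(D)$ by the same corollary. But $\DNR$ and $\SADS$ fail in~$M_1$.
\end{proof}

Cone avoidance holds for Ramsey's theorem for pairs~\cite{seetapun}, which implies~$\SADS$~\cite{hirschfeldt-shore}. It also holds for the thin set and free set theorems of each exponent~\cite{wang}, which imply $\DNR$ from exponent two on~\cite{rice}. Hence none of these statements is equivalent to the extended Goodstein theorem for a computable Goodstein dilator. As the result concerns $\omega$-models, this remains so when $\rca$ is extended by full induction and all true $\Pi^1_1$-sentences.

\appendix

\section{Comparison of terms by priority of coefficients}\label{appendix:priority}

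This appendix contains a proof of Proposition~\ref{prop:priority}. The result belongs to Girard's structure theory of dilators~\cite{girard81}. We need it for positive predilators that may not preserve well foundedness, and over~$\rca$, so we include a direct argument.

\begin{proof}[Proof of Proposition~\ref{prop:priority}]
Each comparison involves finitely many coefficients, so we may work in~$D(\Q)$. By \emph{homogeneity} we refer to the facts that comparisons are invariant under isomorphisms between finite suborders of~$\Q$, and that such an isomorphism extends to any larger finite suborder.

Fix a term $t$. Call two increasing tuples $a,b$ near if $\max(a_i,b_i)<\min(a_{i+1},b_{i+1})$ holds for all~$i$. For near tuples, the comparison of $t(a)$ and $t(b)$ depends only on the signs of the differences $b_i-a_i$. For distinct positions $i,j$, write $i\rhd j$ if $t(a)<t(b)$ holds for near tuples with $a_i<b_i$ and $a_j>b_j$ that agree elsewhere. Exactly one of $i\rhd j$ and $j\rhd i$ holds. If $i\rhd j\rhd l$, we can raise the instance by slightly raising $a_i$ and lowering~$a_j$, and again by restoring $a_j$ and lowering~$a_l$. This shows $i\rhd l$. So $\rhd$ is a linear order, and we rank $i$ before $j$ when $i\rhd j$.

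\begin{claim}
If instances $\sigma,\tau$ of $t$ satisfy $\sigma[m]=\tau[m]$ for $m<n$ and $\sigma[n]<\tau[n]$, then we have $\sigma<\tau$.
\end{claim}

To prove the claim, write $\sigma=t(a)$ and $\tau=t(b)$. Let $i$ be the position of rank~$n$, and let $k$ be the number of positions that are ranked later. For $k=0$ we use positivity. Otherwise we move from $a$ to $b$ in $Kk$ steps. Each step adds $(b_i-a_i)/(Kk)$ at position~$i$ and $(b_j-a_j)/K$ at one later position~$j$, where we cycle through these~$j$. For large $K$, all tuples are close to the line segment from $a$ to~$b$. They are thus increasing, and consecutive ones are near. Each step raises the instance, by $i\rhd j$ if $b_j<a_j$ and by positivity otherwise. This proves the claim.

We declare that $s\sim_nt$ holds if both terms have arity at least~$n$, their first $n$ coefficients are ordered in the same way, and the following holds for each $m<n$: any instances $\sigma$ of $s$ and $\tau$ of $t$ that agree on the first $m$ coefficients and satisfy $\sigma[m]\neq\tau[m]$ are ordered like $\sigma[m]$ and~$\tau[m]$. Here and below, ``first'' refers to rank. The condition concerns finitely many configurations, so that the relations exist in~$\rca$.

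The relation $\sim_n$ is symmetric, and it is reflexive by the claim. For transitivity, assume $s\sim_nt\sim_nu$. Let $\sigma$ and $\upsilon$ be instances of $s$ and $u$ that agree on the first $m<n$ coefficients, with $\sigma[m]\neq\upsilon[m]$. These two points lie in the same gap of the common coefficients. Hence there is an instance $\tau$ of $t$ with the same first $m$ coefficients for which $\tau[m]$ lies strictly between them. Comparing $\sigma$ and $\upsilon$ with $\tau$, we see that they are ordered as required. Now (a) and~(b) are immediate.

For~(c), assume $s\sim_nt$ and fix admissible values for the first $n$ coefficients. By homogeneity, the choice does not matter. Let $S$ and $T$ be the sets of instances of $s$ and $t$ with these values. Assuming that the comparison is not constant on $S\times T$, we show $s\sim_{n+1}t$. If $s=t$, the arity must exceed~$n$, and we conclude by reflexivity. So let $s\neq t$. Then $S$ and $T$ are disjoint, so both strict inequalities occur. By homogeneity, each element of either set has elements of the other set on both sides. In particular, both arities exceed~$n$.

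The points $\sigma[n]$ for $\sigma\in S$ fill an open interval $I$, which is a gap of the fixed coefficients. Given $\tau\in T$, put
\begin{equation*}
I^-=\{\sigma[n]\,|\,\sigma\in S\text{ and }\sigma<\tau\},\qquad I^+=\{\sigma[n]\,|\,\sigma\in S\text{ and }\sigma>\tau\}.
\end{equation*}
These sets are non-empty and cover~$I$. By the claim, we have $x\leq x'$ for all $x\in I^-$ and $x'\in I^+$. By homogeneity, membership of a point in either set depends only on its position relative to the coefficients of~$\tau$. Hence the two sets are separated by a coefficient $\tau[m]\in I$ with $m\geq n$. This means that any $\sigma\in S$ with $\sigma[n]\neq\tau[m]$ compares to $\tau$ as $\sigma[n]$ compares to~$\tau[m]$. By homogeneity, the same $m$ works for all $\tau\in T$.

If $m>n$, we can choose $\tau,\tilde\tau\in T$ with $\tau[n]<\tilde\tau[n]$ and $\tilde\tau[m]<\tau[m]$. For $\sigma\in S$ with $\tilde\tau[m]<\sigma[n]<\tau[m]$ we then get $\tilde\tau<\sigma<\tau$, against the claim. So we have $m=n$. It follows that $\tau[n]$ lies in the same gap $I$ as $\sigma[n]$, and that the condition on comparisons holds at rank~$n$. This gives $s\sim_{n+1}t$.
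\end{proof}

\end{document}
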